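\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\{0,1\}^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbf E}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\cE}{\mathcal E}
\newcommand{\walktester}{\texttt{walk-tester}}
\colorlet{shadecolor}{blue!10}

\title{\sc A Short Proof of $o(n)$ Monotonicity Testing\\ for Boolean Functions over the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

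\begin{abstract}
Chakrabarty and Seshadhri showed that $O(n^{7/8}\eps^{-3/2}\ln(1/\eps))$ non-adaptive queries suffice to distinguish, with one-sided error, a monotone function $f:\B\to\{0,1\}$ from one that is $\eps$-far from monotone. We give a short, self-contained proof of their theorem, with the better bound $O(n^{3/4}\eps^{-3/2})$. The proof averages $f$ along an upward random walk and then sorts the averaged function. It uses convexity and the Cauchy--Schwarz inequality, and needs no matchings, routing theorems, or directed Margulis or Talagrand inequalities.
\end{abstract}

\section{Introduction}

Monotonicity was among the first properties of Boolean functions to be studied in property testing. For $x,y\in\B$, write $x\preceq y$ if no coordinate of $x$ exceeds the corresponding coordinate of $y$. A function $f$ on $\B$ is \emph{monotone} if $x\preceq y$ implies $f(x)\le f(y)$, and a pair $x\preceq y$ with $f(x)>f(y)$ is a \emph{violation}.

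Let $0<\eps\le 1/2$. A Boolean function is \emph{$\eps$-far from monotone} if it disagrees with every monotone Boolean function on at least $\eps 2^n$ points. A \emph{monotonicity tester} receives $\eps$ and may query $f$. It must accept monotone functions, and reject $\eps$-far functions, each with probability more than $2/3$. It is \emph{one-sided} if it never rejects a monotone function, and \emph{non-adaptive} if it chooses all its queries before seeing any answer.

Goldreich et al.~\cite{GGLRS00} proved that checking $O(n/\eps)$ random edges of the hypercube is enough, and Fischer et al.~\cite{FLNRRS02} proved that one-sided, non-adaptive testers need $\Omega(\sqrt n)$ queries. Chakrabarty and Seshadhri~\cite{CS16} obtained the first bound sublinear in $n$, namely $O(n^{7/8}\eps^{-3/2}\ln(1/\eps))$. Chen, Servedio, and Tan~\cite{CST14} then gave $\widetilde O(n^{5/6}\eps^{-4})$, and Khot, Minzer, and Safra~\cite{KMS18} gave $\widetilde O(\sqrt n/\eps^2)$. The exponent $1/2$ is optimal even for adaptive, two-sided testers~\cite{CCCPS25}. Each of these sublinear bounds rests on a difficult structure theorem for the set of violated edges (see \S\ref{sec:iso}). We show that the theorem of~\cite{CS16} can be proved, and strengthened, without one.

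\begin{theorem}\label{thm:main}
Monotonicity of $f:\B\to\{0,1\}$ has a one-sided, non-adaptive tester that makes
\[
O\big(\min\{\,n^{3/4}\eps^{-3/2},\ n/\eps\,\}\big)
\]
queries. In particular, the tester makes $O(n^{7/8}\eps^{-3/2}\ln(1/\eps))$ queries.\footnote{The main theorem of the arXiv version of~\cite{CS16} is printed with $\ln^{-1}(1/\eps)$, while its abstract and proof give $\ln(1/\eps)$. Theorem~\ref{thm:main} implies both forms: the minimum is at most the geometric mean $n^{7/8}\eps^{-5/4}$, and $\eps^{1/4}\ln(1/\eps)$ is bounded.}
\end{theorem}

\begin{remark}[\bf Pair testers]
Like the testers above, ours is a \emph{pair tester}: it draws comparable pairs independently from one distribution and rejects when it sees a violation. Bri\"et et al.~\cite{BCGM12} proved that a pair tester with complexity of the form $q(n)/\eps$ has $q(n)=\Omega(n/\log n)$. There is no conflict, since our bound improves on $n/\eps$ only when $\eps\gg n^{-1/2}$.
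\end{remark}

\subsection{Main Ideas}\label{sec:ideas}

The tester compares the values of $f$ at two points of an upward random walk of $O(m)$ steps, where $m\approx\eps\sqrt n$. This idea is from~\cite{CS16}, who were inspired by Ron et al.~\cite{RRSSW12}. Giving extra weight to short distances goes back to~\cite{CST14,KMS18}. Our contribution is the analysis.

Let $\delta$ be the probability that one pair is a violation. Let $h(x)$ be the average value of $f$ on the first $m$ points of a walk from $x$. We study $h$ through its \emph{energy}, which measures the squared amounts by which $h$ decreases along upward edges. There are three steps.

First, $h$ is close to $f$ unless $\delta$ is already large (\S\ref{sec:close}). A walk of $m$ steps raises the mean of $f$ by only $O(m/\sqrt n)$, so it cannot often go from value $0$ to value $1$ without also going from $1$ to $0$. This is a version of the persistence and total influence arguments of~\cite{KMS18}.

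Second, the energy of $h$ is $O(n\delta/\sqrt m)$ (\S\ref{sec:energy}). Suppose a walk starts at a point where $f=1$. Ending at value $0$ is then a violation. So the variance of the final value is at most the probability of a violation, and this variance bounds the gradient of the averaged function. At a starting point where $f=0$ the reasoning fails, since the final value can be random without any violation. The key observation is that such points can be avoided. When we expand the square in the energy and telescope along the walk, every remaining term is located at the lower end of a violated edge, where $f=1$.

Third, a function of small energy is close to a monotone function (\S\ref{sec:wrap}). Together, the steps give $\eps=O(n\delta/\sqrt m)$. For $m=1$ this is the bound for the edge tester, and larger $m$ gains a factor $\sqrt m$.

\subsection{Isoperimetry for the directed hypercube}\label{sec:iso}

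The analyses in~\cite{CS16,CST14} use a directed form of Margulis' inequality: a function far from monotone has either many violated edges or a large matching of violated edges. Its proof combines the routing theorem of Lehman and Ron~\cite{LR01} (reproved in~\cite{CS25}) with an alternating paths argument on an extremal matching of violations. The analysis in~\cite{KMS18} uses a stronger, robust directed form of Talagrand's inequality, later sharpened in~\cite{PRW22}. In each case a separate counting argument is needed to turn violated edges into violations at larger distance.

Our third step needs only the directed $L^2$ Poincar\'e inequality. It is due to Ferreira Pinto~\cite{Fer24} for the solid cube, where it was used to test Lipschitz functions, and to Fei and Ferreira Pinto~\cite{FF25} for the hypercube. Their proofs study a directed heat flow. In \S\ref{sec:sort} we prove it, up to the constant, in two paragraphs using the sorting operators of~\cite{GGLRS00}. Applied to a Boolean function, the inequality only recovers the edge tester. The gain comes from applying it to $h$. Smoothing a function and bounding the resulting gradient by a variance is a standard technique in undirected isoperimetry; see Ledoux~\cite{Led94}.

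\section{The Tester and its Analysis}\label{sec:tester}

We first fix notation. Let $e_1,\dots,e_n$ be the unit vectors, let $e_0=0^n$, and let $\vee$ denote coordinatewise OR. For real $t$, let $t_+=\max\{t,0\}$ and $t_+^2=(t_+)^2$. For $\phi:\B\to\R$, we write $\Exp[\phi]$ for the mean of $\phi$ under the uniform distribution. Define the \emph{drop} of $\phi$ in dimension $i$, and the \emph{energy} of $\phi$, by
\[
\Delta_i\phi(x)=\phi(x)-\phi(x\vee e_i),\qquad
\cE_i(\phi)=\Exp\big[(\Delta_i\phi)_+^2\big],\qquad
\cE(\phi)=\sum_{i=1}^n\cE_i(\phi).
\]
Thus $\phi$ is monotone exactly when $\cE(\phi)=0$.

A \emph{step} of the walk moves from $x$ to $x\vee e_I$, where $I$ is a fresh random index that equals $0$ with probability $1/2$ and equals each $i\in[n]$ with probability $1/(2n)$. Let $U\phi(x)=\Exp_I[\phi(x\vee e_I)]$, so that $U^k\phi(x)$ is the expected value of $\phi$ after $k$ steps from $x$. Let $X_0\preceq X_1\preceq\cdots$ be the walk started at a uniformly random point $X_0$.

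The tester has an integer parameter $m\ge1$. Set $Z=\sum_{\ell=1}^m\ell^{-1/2}$, and note that $Z\le2\sqrt m$.

\begin{shaded}
\textbf{\walktester$(m)$.}
\begin{enumerate}
\item Choose $j\in\{0,\dots,m-1\}$ uniformly.
\item With probability $1/2$, set $\ell=1$. Otherwise, choose $\ell\in[m]$ with probability $1/(Z\sqrt\ell)$.
\item Sample the walk and query $f$ at $X_j$ and $X_{j+\ell}$. Reject if $f(X_j)>f(X_{j+\ell})$.
\end{enumerate}
\end{shaded}

The procedure is non-adaptive and never rejects a monotone function. Fix any $f:\B\to\{0,1\}$, and let $\delta$ be the probability of rejection. With $\delta_{j,\ell}=\Pr[f(X_j)>f(X_{j+\ell})]$, we have
\begin{equation}\label{eq:delta}
\delta=\frac1{2mZ}\sum_{j=0}^{m-1}\sum_{\ell=1}^m\frac{\delta_{j,1}+\delta_{j,\ell}}{\sqrt\ell}
\ \ge\ \frac1{2m}\sum_{j=0}^{m-1}\delta_{j,1}.
\end{equation}
The analysis concerns the averaged function
\[
h=\frac1m\sum_{k=0}^{m-1}U^kf .
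\]
We record two simple facts about the walk.

\begin{proposition}\label{prop:walk}
{\em (a)} $\Delta_iU=U\Delta_i$ for every $i\in[n]$.
{\em (b)} If $\phi$ takes values in $[0,1]$, then $\Exp[U\phi]-\Exp[\phi]\le 1/(2\sqrt n)$.
\end{proposition}

\begin{proof}
Part (a) holds because $x\vee e_i\vee e_I=x\vee e_I\vee e_i$. For (b), let $x$ be uniform, so that $\Exp_x[\phi(x\vee e_i)]=\Exp_x[2x_i\phi(x)]$. By Cauchy--Schwarz,
\[
\Exp[U\phi]-\Exp[\phi]=\frac1{2n}\,\Exp_x\Big[\phi(x)\sum_{i=1}^n(2x_i-1)\Big]\le\frac{\sqrt n}{2n}.\qedhere
\]
\end{proof}

\subsection{Going from $f$ to its average}\label{sec:close}

\begin{lemma}\label{lem:close}
$\displaystyle \Exp[(f-h)^2]\le\frac{m-1}{2\sqrt n}+4m\delta$.
\end{lemma}

\begin{proof}
Fix $0\le k\le m-1$. Since $f$ is Boolean,
\[
\Exp\big[(f(X_0)-f(X_k))^2\big]=\big(\Exp[U^kf]-\Exp[f]\big)+2\Pr[f(X_0)>f(X_k)].
\]
The first term is at most $k/(2\sqrt n)$, by Proposition~\ref{prop:walk}(b) applied to $f,Uf,\dots,U^{k-1}f$. If $f(X_0)>f(X_k)$, then $f$ decreases at one of the first $k$ steps. So the second term is at most $2\sum_{j<k}\delta_{j,1}$, which is at most $4m\delta$ by~\eqref{eq:delta}. Finally, $h(X_0)$ is the average of $f(X_k)$ over $k$ and over the steps of the walk, and the lemma follows from Jensen's inequality.
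\end{proof}

\subsection{Large energy gives many violations}\label{sec:energy}

\begin{lemma}\label{lem:energy}
$\displaystyle \cE(h)\le\frac{16n\delta}{\sqrt m}$.
\end{lemma}

\begin{proof}
Let $r_\ell(x)=f(x)\,(1-U^\ell f(x))$. This is the probability that $x$ forms a violation with the point reached from it in $\ell$ steps, so $\delta_{j,\ell}=\Exp[U^jr_\ell]$. We need two claims. The first is Bessel's inequality, in the form known as H\'ajek's projection lemma~\cite{Haj68}.

\begin{claim}\label{clm:bessel}
If $f(x)=1$ and $\ell\ge1$, then $\displaystyle\sum_{i=1}^n\big(\Delta_iU^{\ell-1}f(x)\big)^2\le\frac{4n}{\ell}\,r_\ell(x)$.
\end{claim}

\begin{proof}
Let $I_1,\dots,I_\ell$ be the indices of $\ell$ steps, and let $Y=f(x\vee e_{I_1}\vee\dots\vee e_{I_\ell})$. For $0\le i\le n$, set $\xi(i)=U^{\ell-1}f(x\vee e_i)$. The order of the steps does not matter, so $\Exp[Y\mid I_a]=\xi(I_a)$ for every $a$. Let $v=\Var[\xi(I_1)]$ and $W=\sum_a\xi(I_a)$. Then $\Var[W]=\Cov[Y,W]=\ell v$, and hence $0\le\Var[Y-W]=\Var[Y]-\ell v$. Since $Y$ is Boolean and $f(x)=1$,
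\[
\ell v\le\Var[Y]\le\Pr[Y=0]=r_\ell(x).
\]
On the other hand, keeping only the pairs that contain the index $0$,
\[
v=\sum_{0\le i<i'\le n}\Pr[I=i]\Pr[I=i']\,\big(\xi(i)-\xi(i')\big)^2\ \ge\ \frac1{4n}\sum_{i=1}^n\big(\xi(0)-\xi(i)\big)^2 .
\]
It remains to note that $\xi(0)-\xi(i)=\Delta_iU^{\ell-1}f(x)$.
\end{proof}

The second claim lets us use the first only where it applies. Like the lemma on blue points in~\cite{CS16}, it compares a square with a count of pairs along a path. The telescoping is of the kind used to prove Hardy's inequality.

\begin{claim}\label{clm:square}
Let $\psi:\B\to\R$ and $Q=\psi_+\cdot\sum_{k=0}^{m-1}|U^k\psi|$. Then, at every point,
\[
\Big(\sum_{k=0}^{m-1}U^k\psi\Big)_+^2\le2\sum_{j=0}^{m-1}U^jQ .
\]
\end{claim}

\begin{proof}
Let $G_t=\sum_{k<t}U^k\psi$, so that $G_0=0$ and $G_t=\psi+UG_{t-1}$. The function $s\mapsto s_+^2$ is convex with derivative $2s_+$, so $a_+^2\le b_+^2+2(a-b)a_+$ for all real $a,b$. Using this and then Jensen's inequality, we get for $1\le t\le m$
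\[
(G_t)_+^2\ \le\ (UG_{t-1})_+^2+2\psi\cdot(G_t)_+\ \le\ U\big[(G_{t-1})_+^2\big]+2Q .
\]
As $U$ is linear and preserves inequalities, induction gives $(G_t)_+^2\le2\sum_{j<t}U^jQ$. Take $t=m$.
\end{proof}

Apply Claim~\ref{clm:square} to $\psi=\Delta_if$ and sum over $i$. By Proposition~\ref{prop:walk}(a),
\begin{equation}\label{eq:expand}
m^2\sum_{i=1}^n(\Delta_ih)_+^2\le2\sum_{j=0}^{m-1}\sum_{\ell=1}^mU^jT_\ell,
\qquad\text{where }\ T_\ell=\sum_{i=1}^n(\Delta_if)_+\cdot|\Delta_iU^{\ell-1}f| .
\end{equation}
If $f(x)=0$, then $(\Delta_if(x))_+=0$ for all $i$, so $T_\ell(x)=0$. If $f(x)=1$, we use Cauchy--Schwarz and then Claim~\ref{clm:bessel} for the lengths $1$ and $\ell$. In both cases,
\[
T_\ell(x)\le\frac{4n}{\sqrt\ell}\sqrt{r_1(x)\,r_\ell(x)}\le\frac{2n}{\sqrt\ell}\big(r_1(x)+r_\ell(x)\big).
\]
Substitute this into~\eqref{eq:expand} and take means. By~\eqref{eq:delta},
\[
m^2\,\cE(h)\le4n\sum_{j=0}^{m-1}\sum_{\ell=1}^m\frac{\delta_{j,1}+\delta_{j,\ell}}{\sqrt\ell}=8nmZ\delta .
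\]
Since $Z\le2\sqrt m$, this proves Lemma~\ref{lem:energy}.
\end{proof}

\subsection{Finishing with the Poincar\'e inequality}\label{sec:wrap}

The last ingredient is the inequality of Fei and Ferreira Pinto~\cite{FF25}, with a constant that suits our proof of it in \S\ref{sec:sort}.

\begin{theorem}[Directed Poincar\'e inequality]\label{thm:poincare}
For every $\phi:\B\to\R$ there is a monotone $g:\B\to\R$ with $\Exp[(\phi-g)^2]\le2\,\cE(\phi)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m=\lceil\eps\sqrt n/8\rceil$, and suppose that $f$ is $\eps$-far from monotone. Let $g$ be the monotone function that Theorem~\ref{thm:poincare} provides for $h$. The indicator of $\{g\ge1/2\}$ is a monotone Boolean function, and $|f-g|\ge1/2$ wherever this indicator differs from $f$. By Lemmas~\ref{lem:close} and~\ref{lem:energy},
\[
\eps\le4\,\Exp[(f-g)^2]\le8\,\Exp[(f-h)^2]+16\,\cE(h)
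\le\frac{4(m-1)}{\sqrt n}+32m\delta+\frac{256\,n\delta}{\sqrt m}.
\]
The first term on the right is at most $\eps/2$. Also $m\le\sqrt n$, so $m\le n/\sqrt m$. Therefore
\[
\delta\ \ge\ \delta_0:=\frac{\eps\sqrt m}{576\,n}.
\]
Run \walktester$(m)$ independently $\lceil2/\delta_0\rceil$ times, and reject if any run rejects. This tester is one-sided and non-adaptive, and it rejects $f$ with probability at least $1-e^{-2}>2/3$. It makes $O(n/(\eps\sqrt m))$ queries. The stated bound follows from $m\ge\max\{\eps\sqrt n/8,\,1\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poincare}}\label{sec:sort}

Let $S_j\phi$ be obtained from $\phi$ by swapping the two values on each violated edge of dimension $j$. Clearly $\cE_j(S_j\phi)=0$. We first extend an observation of~\cite{GGLRS00} from Boolean to real values:
\begin{equation}\label{eq:sort}
\cE_i(S_j\phi)\le\cE_i(\phi)\qquad\text{for }i\ne j.
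\end{equation}
It suffices to check one square spanned by dimensions $i$ and $j$. Let $a,b,c,d$ be the values of $\phi$ at $(x_i,x_j)=(0,0),(0,1),(1,0),(1,1)$. The two drops in dimension $i$ are $a-c$ and $b-d$. If $S_j$ swaps both of the pairs $(a,b)$ and $(c,d)$, or neither, the same two drops remain. If it swaps exactly one pair, the drops become $a-d$ and $b-c$. In that case $(a-b)(c-d)\le0$, so the new drops lie between the old ones. They also have the same sum, and~\eqref{eq:sort} follows from the convexity of $s\mapsto s_+^2$.

Now let $\phi_0=\phi$, let $\phi_i=S_i\phi_{i-1}$, and let $g=\phi_n$. By~\eqref{eq:sort}, we have $\cE_i(g)\le\cE_i(\phi_i)=0$ for every $i$, so $g$ is monotone. For the same reason, $\cE_i(\phi_{i-1})\le\cE_i(\phi)$. On an edge of dimension $i$ with lower end $x$, the difference $\phi_{i-1}-\phi_i$ equals $(\Delta_i\phi_{i-1}(x))_+$ at the lower end and the negative of this at the upper end. Summing over these edges and using Cauchy--Schwarz,
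\[
\Exp[\phi\cdot(\phi_{i-1}-\phi_i)]
=\Exp\big[\Delta_i\phi\cdot(\Delta_i\phi_{i-1})_+\big]
\le\sqrt{\cE_i(\phi)\,\cE_i(\phi_{i-1})}\le\cE_i(\phi).
\]
Sorting only permutes values, so $\Exp[g^2]=\Exp[\phi^2]$. Hence
\[
\Exp[(\phi-g)^2]=2\,\Exp[\phi\cdot(\phi-g)]=2\sum_{i=1}^n\Exp[\phi\cdot(\phi_{i-1}-\phi_i)]\le2\,\cE(\phi).
\]
This completes the proof. \qed

\section{Conclusion}

The sorting argument behind the edge tester already gives a sublinear tester, once it is applied to an average of $f$ along a random walk. The resulting bound improves on~\cite{CS16,CST14}, but it does not reach the $\widetilde O(\sqrt n/\eps^2)$ bound of~\cite{KMS18}. The gap lies in Lemma~\ref{lem:energy}, which gains a factor $\sqrt m$ over the edge tester. A gain of $m/\mathrm{polylog}(n)$, for some distribution of walk lengths and some average of $f$ that still satisfies Lemma~\ref{lem:close}, would match~\cite{KMS18}. Is there an equally short proof of such an estimate?

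\begin{thebibliography}{99}

\bibitem{BCGM12}
J.~Bri\"et, S.~Chakraborty, D.~Garc\'ia-Soriano, and A.~Matsliah,
\emph{Monotonicity testing and shortest-path routing on the cube},
Combinatorica \textbf{32} (2012), 35--53.

\bibitem{CS16}
D.~Chakrabarty and C.~Seshadhri,
\emph{An $o(n)$ monotonicity tester for Boolean functions over the hypercube},
SIAM J. Comput. \textbf{45} (2016), 461--472. arXiv:1302.4536.

\bibitem{CS25}
D.~Chakrabarty and C.~Seshadhri,
\emph{Directed hypercube routing, a generalized Lehman--Ron theorem, and monotonicity testing},
Proc. ITCS, 2025. arXiv:2409.02206.

\bibitem{CCCPS25}
M.~Chen, X.~Chen, H.~Cui, W.~Pires, and J.~Stockwell,
\emph{Boolean function monotonicity testing requires (almost) $n^{1/2}$ queries},
arXiv:2511.04558, 2025.

\bibitem{CST14}
X.~Chen, R.~A. Servedio, and L.-Y. Tan,
\emph{New algorithms and lower bounds for monotonicity testing},
Proc. FOCS, 2014, 286--295.

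\bibitem{FF25}
Y.~Fei and R.~Ferreira Pinto~Jr.,
\emph{On the spectral expansion of monotone subsets of the hypercube},
Proc. APPROX/RANDOM, 2025. arXiv:2505.02685.

\bibitem{Fer24}
R.~Ferreira Pinto~Jr.,
\emph{Directed isoperimetry and monotonicity testing: a dynamical approach},
Proc. FOCS, 2024. arXiv:2404.17882.

\bibitem{FLNRRS02}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky,
\emph{Monotonicity testing over general poset domains},
Proc. STOC, 2002, 474--483.

\bibitem{GGLRS00}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky,
\emph{Testing monotonicity},
Combinatorica \textbf{20} (2000), 301--337.

\bibitem{Haj68}
J.~H\'ajek,
\emph{Asymptotic normality of simple linear rank statistics under alternatives},
Ann. Math. Statist. \textbf{39} (1968), 325--346.

\bibitem{KMS18}
S.~Khot, D.~Minzer, and M.~Safra,
\emph{On monotonicity testing and Boolean isoperimetric-type theorems},
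SIAM J. Comput. \textbf{47} (2018), 2238--2276.

\bibitem{Led94}
M.~Ledoux,
\emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space},
Bull. Sci. Math. \textbf{118} (1994), 485--510.

\bibitem{LR01}
E.~Lehman and D.~Ron,
\emph{On disjoint chains of subsets},
J. Combin. Theory Ser. A \textbf{94} (2001), 399--404.

\bibitem{PRW22}
R.~K.~S. Pallavoor, S.~Raskhodnikova, and E.~Waingarten,
\emph{Approximating the distance to monotonicity of Boolean functions},
Random Structures Algorithms \textbf{60} (2022), 233--260.

\bibitem{RRSSW12}
D.~Ron, R.~Rubinfeld, M.~Safra, A.~Samorodnitsky, and O.~Weinstein,
\emph{Approximating the influence of monotone Boolean functions in $O(\sqrt n)$ query complexity},
ACM Trans. Comput. Theory \textbf{4} (2012), Article 11.

\end{thebibliography}

\end{document}
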